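\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\defeq}{\coloneqq}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\emb}{\mathsf{emb}}
\newcommand{\embB}{\mathsf{emb}_{\mathsf{B}}}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}

\title{A short proof that Borel graphs embed into grids of asymptotically optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

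\begin{abstract}
Suppose that every finite subgraph of a Borel graph $G$ embeds into the $d$-dimensional grid with diagonals. Bernshteyn and Yu proved that $G$ then has a Borel embedding into the Schreier graph of a free Borel action of $\Z^{O(d)}$. We give a short, self-contained proof of this theorem, including its stronger form with a lower bound on distances. The argument shows that dimension $516d$ suffices.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Borel embeddings of graphs into grids. Graphs are simple and undirected. For a graph $G$ with vertex set $V$, we write $\dist = \dist_G$ for the graph metric and $B(x,r)$, $B(A,r)$ for the closed $r$-neighborhoods of a vertex $x$ and a set $A$. The notation $u \sim v$ means that $\dist(u,v) < \infty$. An \emphd{embedding} of one graph into another is an injection that sends edges to edges. Throughout, $\|\cdot\|$ is the $\infty$-norm, and the \emphd{grid with diagonals} $\Z^d_\infty$ is the graph on $\Z^d$ in which $x$ and $y$ are adjacent when $\|x-y\| = 1$.

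\begin{defn}[Embedding dimensions]
Let $\emb(G)$ be the least $d$ such that every finite subgraph of $G$ embeds into $\Z^d_\infty$. A graph is \emphd{Borel} if its vertex set is a standard Borel space and its adjacency relation is Borel. A free Borel action of $\Z^n$ gives rise to a \emphd{Borel $\Z^n_\infty$-graph}, in which each point is joined to its translates by the vectors of norm $1$. For a Borel graph $G$, let $\embB(G)$ be the least $n$ such that $G$ has a Borel embedding into a Borel $\Z^n_\infty$-graph. Either parameter is $\infty$ if there is no such integer.
\end{defn}

If $\emb(G) = d < \infty$, then all degrees in $G$ are less than $3^d$, so balls are finite. Embedding a ball into $\Z^d_\infty$, we see that
\begin{equation}\label{eq:growth}
|B(x,r)| \,\leq\, (2r+1)^d \quad \text{for all $x \in V$ and $r \geq 0$}.
\end{equation}
Conversely, Krauthgamer and Lee \cite{KL} showed that a graph of \emphd{polynomial growth}, i.e., one satisfying $|B(x,r)| \leq (r+1)^\rho$ for some $\rho$ and all $x$ and $r \geq 1$, has $\emb(G) = O(\rho\log\rho)$. Bernshteyn and Yu first obtained the same bound for $\embB(G)$ \cite{BY1}, and then proved that the two parameters agree up to a constant factor:

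\begin{theo}[{Bernshteyn--Yu \cite[Theorem 1.8]{BY2}}]\label{theo:main}
There is an absolute constant $C$ such that $\embB(G) \leq C\,\emb(G)$ for every Borel graph $G$ of polynomial growth.
\end{theo}

Their proof builds on three substantial results: the Borel coarse embedding theorem \cite[Theorem 5.7]{BY1}, the finiteness of Borel asymptotic dimension under polynomial growth \cite[Theorem 1.25]{BY1}, and a theorem of Conley, Jackson, Marks, Seward, and Tucker-Drob on the asymptotic separation index \cite[Theorem 4.8]{CJMST}. The first two rest on padded decompositions and a Borel version of the Lov\'asz Local Lemma. Greb\'ik, Marks, Rozho\v{n}, and Shinko \cite{GMRS} have since found a simpler, deterministic approach to Borel dimension bounds and hyperfiniteness.

Our proof uses none of this machinery. It relies only on the Luzin--Novikov theorem, two basic facts about Borel colorings, and the ordinary Local Lemma for finitely many events. It yields the following statement.

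\begin{theo}[Embeddings with distance bounds]\label{theo:coarse}
For all integers $d \geq 1$ and $N \geq 4$, there is $R = R(N,d)$ with the following property. Every Borel graph $G$ with $\emb(G) = d$ has a Borel embedding $f$ into a Borel $\Z^n_\infty$-graph $H$, where $n = (32N^2+4)d$, such that $f$ sends distinct components into distinct components and
\[
R \,\leq\, \dist_G(u,v) \,<\, \infty \quad \Longrightarrow \quad \dist_H(f(u),f(v)) \,\geq\, \dist_G(u,v)^{1-4/N}.
\]
\end{theo}

Taking $N = 4$ gives Theorem~\ref{theo:main} with $C = 516$, compared with $C \approx 10^7$ in \cite{BY2}. (If $\emb(G) = 0$, then $G$ has at most one vertex and there is nothing to prove.) Taking $N \geq 4/\epsilon$ gives the stronger result \cite[Theorem 1.10]{BY2}, in which the exponent is $1-\epsilon$.

The proof is organized around two lemmas. The first separates pairs of vertices at a single scale.

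\begin{defn}[$(a,b,s)$-maps]
Let $S \subseteq V$ and let $a$, $b$, $s \geq 1$ be real. A function $\phi \colon S \to \Z^m$ is an \emphd{$(a,b,s)$-map} if all its coordinates take values in $[0,b]$ and, for all $u$, $v \in S$,
\begin{itemize}
\item $\|\phi(u) - \phi(v)\| \leq 1$ whenever $u$ and $v$ are adjacent, and
\item $\|\phi(u) - \phi(v)\| \geq s$ whenever $a \leq \dist_G(u,v) \leq b$.
\end{itemize}
\end{defn}

\begin{lemma}[One scale]\label{lemma:scale}
Let $G$ be a Borel graph with $1 \leq \emb(G) = d < \infty$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{item:small} For every integer $R \geq 2$, there is a Borel $(1,R,1)$-map $V \to \Z^{4d}$.
\item\label{item:large} Let $N \geq 4$ be an integer and let $\epsilon \defeq 1/N$. For every real $D$ that is large enough in terms of $N$ and $d$, there is a Borel $(D, D^{1+\epsilon}, D^{1-\epsilon})$-map $V \to \Z^{16Nd}$.
\end{enumerate}
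\end{lemma}

The second lemma lets us add up the scales with real weights and return to the integers afterwards. A \emphd{cocycle} is a function $\gamma$, defined on the pairs $u \sim v$ and taking values in $\R^n$, such that $\gamma(u,v) + \gamma(v,w) = \gamma(u,w)$ whenever $u \sim v \sim w$.

\begin{lemma}[Rounding]\label{lemma:round}
Let $G$ be a Borel graph with $1 \leq \emb(G) < \infty$, and let $\gamma$ be an $\R^n$-valued Borel cocycle with $\|\gamma\| \leq 1/2$ on the edges of $G$. Then there is a $\Z^n$-valued Borel cocycle $\delta$ such that $\|\delta\| \leq 1$ on the edges of $G$ and, for all distinct $u \sim v$,
\[
\|\delta(u,v) - \gamma(u,v)\| \,\leq\, 3 + \log_{25} \dist(u,v).
\]
\end{lemma}

Both lemmas come from a single toast, that is, a nested family of finite sets with well-separated boundaries (see \cite{CM} and \cite[\S5]{MU}). In \cite{BY1}, toasts for graphs of polynomial growth are deduced from the embedding theorem. We go in the opposite direction. The point is that a toast can be built directly, because each vertex satisfies a volume doubling condition at infinitely many scales.

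Several of the ingredients have precedents. The toast construction adapts to individual vertices the packing argument that Jackson, Kechris, and Louveau used for groups \cite[Theorem 1.16]{JKL}. It also borrows from \cite{CJMST} the device of selecting, on each component, a color that recurs infinitely often. Lemma~\ref{lemma:scale}\ref{item:small} is essentially the key lemma of \cite{BY2}. The ideas of folding the grid and of using two blocks of coordinates come from that paper; we observe that the second idea handles the large scales as well. The random functions in \S\ref{subsec:finite} are the exponentially shifted distances of Miller, Peng, and Xu \cite{MPX}, and the Local Lemma is used to save dimensions as in \cite{KL,NN,BY1}. The weighted sum over scales is due to Assouad \cite{Assouad}. Rounding along a toast appears in the work of Marks and Unger \cite{MU} on flows and, closer to our setting, of Slutsky \cite{Slutsky} on $\R^n$-actions. The passage from a cocycle to an action is a special case of \cite[Theorem 4.5]{BY1}. All of these steps are proved in full below.

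We deduce Theorem~\ref{theo:coarse} from the two lemmas in \S\ref{sec:merge} and prove the lemmas in \S\ref{sec:lemmas}.

\section{Proof of Theorem~\ref{theo:coarse} assuming Lemmas~\ref{lemma:scale} and \ref{lemma:round}}\label{sec:merge}

Set $\epsilon \defeq 1/N \leq 1/4$. Choose an integer $R$, depending only on $N$ and $d$, such that $R^{\epsilon^2} \geq 2$ and every $D \geq R$ is large enough for Lemma~\ref{lemma:scale}\ref{item:large} and satisfies $3 + \log_{25} D^{1+\epsilon} \leq D^{1/4}$. Note that $R^\epsilon \geq 2^N \geq 16$. Define $D_0 \defeq R$ and $D_{j+1} \defeq D_j^{1+\epsilon}$. Since $(1+\epsilon)^N \geq 2$, we have
\begin{equation}\label{eq:scales}
D_{j+1} \,\geq\, 2D_j, \qquad D_{j+1}^{-\epsilon} \,\leq\, \tfrac12 D_j^{-\epsilon}, \qquad D_{j+2N} \,\geq\, D_j^4.
\end{equation}
For each $j \in \N$, let $F_j \colon V \to \Z^{16Nd}$ be a Borel $(D_j, D_{j+1}, D_j^{1-\epsilon})$-map. For $0 \leq c < 2N$ and $u \sim v$, put
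\[
\gamma_c(u,v) \,\defeq\, \sum_{i \,\equiv\, c \ (\mathrm{mod}\ 2N)} D_i^{-\epsilon}\,\big(F_i(v) - F_i(u)\big).
\]
Each $F_i$ is $1$-Lipschitz and $\sum_i D_i^{-\epsilon} \leq 2R^{-\epsilon} \leq 1/2$. Hence the series converge, and $\gamma \defeq (\gamma_0, \ldots, \gamma_{2N-1})$ is an $\R^{32N^2d}$-valued Borel cocycle with $\|\gamma\| \leq 1/2$ on edges. Let $\delta$ be the cocycle obtained from $\gamma$ by Lemma~\ref{lemma:round}.

Suppose that $R \leq \dist(u,v) < \infty$. Take $j$ with $D_j \leq \dist(u,v) < D_{j+1}$, write $D \defeq D_j$, and consider the series $\gamma_c(u,v)$ with $c \equiv j$. By \eqref{eq:scales}:
\begin{itemize}
\item the term with $i = j$ has norm at least $D^{1-2\epsilon}$;
\item the terms with $i > j$ have total norm at most $\dist(u,v) \cdot 2D_{j+2N}^{-\epsilon} \leq 2D^{1-3\epsilon}$;
\item a term with $i < j$ has norm at most $D_i^{-\epsilon}D_{i+1} = D_i$, so these terms, if there are any, have total norm at most $2D_{j-2N} \leq 2D^{1/4}$.
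\end{itemize}
The rounding error is at most $D^{1/4}$, and $1/4 \leq 1-3\epsilon$. Therefore,
\begin{equation}\label{eq:far}
\|\delta(u,v)\| \,\geq\, (D^\epsilon - 5)\,D^{1-3\epsilon} \,\geq\, D^{1-3\epsilon} \,\geq\, \dist(u,v)^{\frac{1-3\epsilon}{1+\epsilon}} \,\geq\, \dist(u,v)^{1-4\epsilon}.
\end{equation}
To deal with the remaining pairs, take a Borel $(1,R,1)$-map $F \colon V \to \Z^{4d}$ and let
\[
\delta^*(u,v) \,\defeq\, \big(\delta(u,v),\ F(v) - F(u)\big) \,\in\, \Z^n.
\]
This is a Borel cocycle that vanishes only when $u = v$ and has norm $1$ on every edge.

It remains to turn $\delta^*$ into an action. Let $\Z^n$ act on the space $(V \sqcup \{*\})^{\Z^n}$ by $(k \cdot y)(m) \defeq y(k+m)$. The points with trivial stabilizer form an invariant Borel set; let $H$ be the Borel $\Z^n_\infty$-graph on this set. For $u \in V$, the function $v \mapsto \delta^*(u,v)$ is injective on the component of $u$, so we may define
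\[
f(u)(m) \,\defeq\,
\begin{cases}
v & \text{if $v \sim u$ and $\delta^*(u,v) = m$},\\
* & \text{if there is no such $v$}.
\end{cases}
\]
The map $f$ is Borel, since each of its coordinates has a Borel graph. The symbol $u$ occurs in $f(u)$ only at position $0$, so $f(u)$ is a vertex of $H$. If $u \not\sim v$, then $u$ does not occur in $f(v)$, so $f(u)$ and $f(v)$ are in different orbits. If $u \sim v$, then the cocycle identity gives $f(v) = \delta^*(u,v) \cdot f(u)$, whence
\[
\dist_H(f(u),f(v)) \,=\, \|\delta^*(u,v)\|.
\]
Thus $f$ is an embedding, and \eqref{eq:far} is the required distance bound. \qed

\section{Proofs of Lemmas~\ref{lemma:scale} and \ref{lemma:round}}\label{sec:lemmas}

Fix a Borel graph $G$ with $1 \leq \emb(G) = d < \infty$. We need the following standard facts.
\begin{itemize}
\item A Borel graph of maximum degree at most $\Delta < \infty$ has a Borel maximal independent set and a Borel proper coloring with $\Delta + 1$ colors \cite[Propositions 4.2 and 4.6]{KST}.
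\item (Luzin--Novikov \cite[Theorem 18.10]{Kechris}.) A Borel subset of a product of two standard Borel spaces whose vertical sections are countable is a countable union of graphs of Borel partial functions.
\end{itemize}
By the second fact, quantifying over the vertices of a component preserves Borelness, and one can choose among finitely many options in a Borel way. This accounts for the Borelness of all the explicit constructions below.

\subsection{A toast from doubling scales}

Let $r_k \defeq 25^k$. A \emphd{piece} is a finite subset $K$ of a component of $G$, together with a \emphd{level} $\ell(K) \in \N$ and a \emphd{center} $z_K \in K$. Pieces of different levels count as distinct even if they have the same vertices. A piece \emphd{cuts} a set $A$ if it meets $A$ but does not contain it.

\begin{lemma}\label{lemma:toast}
There is a Borel family of pieces with the following properties.
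\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} Every finite subset of a component is contained in pieces of arbitrarily high level.
\item\label{T2} Distinct pieces of the same level are disjoint. If $L$ meets $K$ and $\ell(L) < \ell(K)$, then $L \subseteq K$.
\item\label{T3} A set of diameter at most $r_k$ is cut by at most one piece of level at least $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose the centers. Let $M \defeq 26^d$, and call a vertex $x$ \emphd{$k$-doubling} if
\[
|B(x,r_{k+1})| \,\leq\, M\,|B(x,r_k)|.
\]
By \eqref{eq:growth}, $|B(x,r_k)| \leq 3^d\,25^{dk}$, so every vertex is $k$-doubling for infinitely many $k$. Let $X_k$ be a Borel set of $k$-doubling vertices that is maximal subject to having pairwise distances greater than $2r_k$. If $x$, $y \in X_k$ and $\dist(x,y) \leq 12r_k$, then
\[
B(y,r_k) \,\subseteq\, B(x,13r_k) \,\subseteq\, B(y,r_{k+1}),
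\]
so $B(y,r_k)$ occupies at least a $1/M$ fraction of $B(x,13r_k)$. The balls $B(y,r_k)$ for $y \in X_k$ are disjoint, so for a given $x$ there are at most $M$ such $y$, including $x$ itself. Hence $X_k$ can be partitioned into Borel sets $X_k^1$, \ldots, $X_k^M$, in each of which the pairwise distances exceed $12r_k$.

Every $k$-doubling vertex is within $2r_k$ of $X_k$. By the pigeonhole principle, for each $x \in V$ there is an index $i$ such that
\[
\liminf_{k \to \infty}\ \dist(x, X_k^i)/r_k \,\leq\, 2.
\]
Let $i(x)$ be the least such $i$. Since $r_k \to \infty$, the function $x \mapsto i(x)$ is constant on components. Put $Z_k \defeq \{z \in V : z \in X_k^{i(z)}\}$. Then the pairwise distances in $Z_k$ exceed $12r_k$. Moreover, each finite subset of a component lies, for infinitely many $k$, in a ball $B(z,3r_k)$ with $z \in Z_k$.

Next we build successively coarser Borel partitions $\mathcal{P}_0$, $\mathcal{P}_1$, \ldots\ of $V$ such that the cells of $\mathcal{P}_k$ have diameter at most $r_k$. Let $\mathcal{P}_0$ consist of singletons. Given $\mathcal{P}_k$, write $[A]_k$ for the union of its cells that meet $A$, so that $[A]_k \subseteq B(A,r_k)$. The sets $[B(z,5r_k)]_k \subseteq B(z,6r_k)$ for $z \in Z_k$ are pairwise disjoint and have diameter at most $12r_k \leq r_{k+1}$. Merge each of them into a single cell to obtain $\mathcal{P}_{k+1}$.

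For each $k \in \N$ and $z \in Z_k$, we declare $[B(z,3r_k)]_k \subseteq B(z,4r_k)$ to be a piece with level $k$ and center $z$. Then \ref{T1} holds. Let $L$ be a piece with level $k$ and center $z$. The set $B(L,r_k)$ is contained in $B(z,5r_k)$, so it misses all other pieces of level $k$ and lies in a single cell of $\mathcal{P}_{k+1}$. Every piece of higher level is a union of cells of $\mathcal{P}_{k+1}$, and hence does not cut $B(L,r_k)$. This proves \ref{T2}. For \ref{T3}, let $A$ have diameter at most $r_k$. Among the pieces of level at least $k$ that cut $A$, take $L$ of least level. Then $A \subseteq B(L, r_{\ell(L)})$, so no other piece of level at least $\ell(L)$ cuts $A$.
\end{proof}

From now on, ``piece'' means a member of this family.

\subsection{Rounding cocycles}

\begin{proof}[Proof of Lemma~\ref{lemma:round}]
Working one coordinate at a time, we may assume that $n = 1$. For a piece $L$, let $L^+$ be the piece of least level greater than $\ell(L)$ that contains $L$. By \ref{T1} and \ref{T2}, this is well defined, and the pieces containing any given vertex form a chain $L$, $L^+$, $L^{++}$, \ldots. Define $e(L) \in [-1/2,1/2)$ by requiring that $\gamma(z_{L^+}, z_L) + e(L) \in \Z$. For a piece $K$ and a vertex $x \in K$, let
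\[
g_K(x) \,\defeq\, \gamma(z_K,x) + \sum_{L \ni x,\ \ell(L) < \ell(K)} e(L).
\]
On $K$, the difference $g_{K^+} - g_K$ equals the constant integer $\gamma(z_{K^+},z_K) + e(K)$. It follows that
\[
\delta(u,v) \,\defeq\, \lfloor g_K(v) \rfloor - \lfloor g_K(u) \rfloor
\]
does not depend on the choice of a piece $K$ containing $u$ and $v$. By \ref{T1}, $\delta$ is a cocycle.

Let $u \sim v$ be distinct and put $k \defeq \lceil \log_{25} \dist(u,v) \rceil$. The set $\{u,v\}$ is cut by at most two pieces of each level below $k$, by \ref{T2}, and by at most one further piece, by \ref{T3}. Terms $e(L)$ with $u$, $v \in L$ cancel in $g_K(v) - g_K(u)$, so
\[
|g_K(v) - g_K(u) - \gamma(u,v)| \,\leq\, k + 1/2.
\]
Hence $|\delta(u,v) - \gamma(u,v)| \leq k + 3/2 \leq 3 + \log_{25}\dist(u,v)$. If $u$ and $v$ are adjacent, then $k = 0$, so $|g_K(v) - g_K(u)| \leq 1$ and therefore $|\delta(u,v)| \leq 1$.
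\end{proof}

\subsection{From finite sets to Borel maps}

\begin{lemma}\label{lemma:transfer}
If every finite set $S \subseteq V$ has an $(a,b,s)$-map to $\Z^m$, then $V$ has a Borel $(a,b,s)$-map to $\Z^{2m}$.
\end{lemma}

\begin{proof}
Replacing $b$ by $\lfloor b \rfloor$ changes nothing, so assume $b$ is an integer. Discard all pieces $K$ with $r_{\ell(K)} < 8b+2$. Let $\partial K$ be the set of endpoints of the edges cut by $K$, and let $\partial$ be the union of the sets $\partial K$ over the remaining pieces. If $K \neq L$ and $\dist(\partial K, \partial L) \leq 8b$, then $K$ and $L$ both cut a set of diameter at most $8b+2$, contrary to \ref{T3}. Thus the \emphd{collars} $B(\partial K, 4b)$ are pairwise disjoint.

For each piece $K$, choose in a Borel way one of the finitely many $(a,b,s)$-maps $\phi_K \colon B(K,4b+1) \to \Z^m$. Let $K(x)$ be the piece of least level containing $x$. Writing $\wedge$ for the coordinatewise minimum of a vector and a number, define
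\begin{align*}
F'(x) \,&\defeq\, \phi_{K(x)}(x) \wedge \dist(x,\partial),\\
F''(x) \,&\defeq\,
\begin{cases}
\phi_K(x) \wedge \big(4b - \dist(x,\partial K)\big) & \text{if $x$ is in the collar of $K$},\\
0 & \text{if $x$ is in no collar}.
\end{cases}
\end{align*}
We claim that $(F',F'')$ is as desired. Its coordinates lie in $[0,b]$. Consider an edge $xy$. If $K(x) = K(y)$, then $\|F'(x) - F'(y)\| \leq 1$ by the formula for $F'$. Otherwise $x$, $y \in \partial$ and $F'(x) = F'(y) = 0$. Likewise, $\|F''(x) - F''(y)\| \leq 1$ if some collar contains both $x$ and $y$, and otherwise $F''(x) = F''(y) = 0$.

Now suppose that $a \leq \dist(u,v) \leq b$. If $\dist(u,\partial) > 2b$, then a shortest $uv$-path stays at distance more than $b$ from $\partial$. So $K(u) = K(v)$, and $F'$ agrees with $\phi_{K(u)}$ at both $u$ and $v$. If $\dist(u,\partial) \leq 2b$, then $u$, $v \in B(\partial K, 3b)$ for some $K$, and $F''$ agrees with $\phi_K$ at both $u$ and $v$. In either case, the images of $u$ and $v$ are at least $s$ apart.
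\end{proof}

\subsection{Constructing maps on finite sets}\label{subsec:finite}

By Lemma~\ref{lemma:transfer}, it suffices to construct the maps in Lemma~\ref{lemma:scale} on an arbitrary finite set $S \subseteq V$, using half as many coordinates.

\begin{proof}[Proof of Lemma~\ref{lemma:scale}\ref{item:small}]
Let $\psi = (\psi_1, \ldots, \psi_d)$ embed the subgraph induced on $B(S,R)$ into $\Z^d_\infty$. If $u$, $v \in S$ and $1 \leq \dist(u,v) \leq R$, then $1 \leq \|\psi(u) - \psi(v)\| \leq R$, so $\psi(u) \not\equiv \psi(v)$ modulo $2R$. For $t \in \Z$, let $w(t) \in [0,R]$ be the distance from $t$ to $2R\Z$. The function $w$ is $1$-Lipschitz. The pair $(w(t), w(t+1))$ determines $t$ modulo $2R$: otherwise there would be $t'$ with $t \equiv -t'$ and $t+1 \equiv -t'-1$, which is impossible for $R \geq 2$. Thus
\[
u \,\mapsto\, \big(w(\psi_i(u)),\ w(\psi_i(u)+1)\big)_{i=1}^d
\]
is a $(1,R,1)$-map $S \to \Z^{2d}$.
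\end{proof}

For the second part, we use the Lov\'asz Local Lemma \cite{EL} in the following form. Consider finitely many events, each determined by a subset of a finite family of independent random variables. If every event has probability at most $P$ and shares variables with at most $\Delta$ events, where $\Delta \geq 1$ and $4P\Delta \leq 1$, then with positive probability none of the events occurs.

\begin{proof}[Proof of Lemma~\ref{lemma:scale}\ref{item:large}]
In the estimates below, $D$ is assumed to be large in terms of $N$ and $d$. Set $r \defeq \lfloor D/3 \rfloor$ and $p \defeq D^{\epsilon/3-1}$. Let $h(z) \in \{0,\ldots,r\}$ for $z \in S$ be independent random variables with $\mathbb{P}[h(z) \geq t] = (1-p)^t$ for $0 \leq t \leq r$. For $u \in S$, define
\[
\xi(u) \,\defeq\, \max_{z \in S}\,\big(h(z) - \dist(u,z)\big).
\]
The function $\xi$ is $1$-Lipschitz and takes values in $\{0,\ldots,r\}$. Only the vertices $z \in S_u \defeq S \cap B(u,r)$ can attain the maximum.

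We claim that $\mathbb{P}[\xi(u) = t] \leq 2p$ for every integer $0 \leq t \leq r$. Let $E$ be the event that $\xi(u) = t$ and $h < r$ on $S_u$. Condition on the set
\[
W \,\defeq\, \{z \in S_u : h(z) \geq t + \dist(u,z)\}.
\]
If $W$ is empty, then $E$ fails. Otherwise, fix $z \in W$. The event $E$ requires $h(z) = t + \dist(u,z) < r$, which has conditional probability at most $p$, because $\mathbb{P}[h(z) = j \mid h(z) \geq j] = p$ for $j < r$. So $\mathbb{P}[E] \leq p$. Using \eqref{eq:growth} and $pr \geq D^{\epsilon/3}/4$, we obtain
\[
\mathbb{P}[\xi(u) = t] \,\leq\, p + (2r+1)^d e^{-pr} \,\leq\, 2p,
\]
as claimed. If $\dist(u,v) \geq D > 2r$, then $\xi(u)$ and $\xi(v)$ are independent, and hence
\[
\mathbb{P}\big[|\xi(u) - \xi(v)| < D^{1-\epsilon}\big] \,\leq\, (2D^{1-\epsilon}+1)\cdot 2p \,\leq\, 6D^{-2\epsilon/3} \,\leq\, D^{-\epsilon/2}.
\]

Let the coordinates of $\phi \colon S \to \Z^{8Nd}$ be independent copies of $\xi$. For $u$, $v \in S$ with $D \leq \dist(u,v) \leq D^{1+\epsilon}$, let $A_{u,v}$ be the event that $\|\phi(u) - \phi(v)\| < D^{1-\epsilon}$. Its probability is at most $(D^{-\epsilon/2})^{8Nd} = D^{-4d}$, and it is determined by the variables attached to $S_u \cup S_v$. If $A_{u',v'}$ shares a variable with $A_{u,v}$, then both $u'$ and $v'$ are within $2D^{1+\epsilon} + 2r \leq 3D^{1+\epsilon}$ of $u$. By \eqref{eq:growth} and $\epsilon \leq 1/4$, there are at most $(6D^{1+\epsilon}+1)^{2d} \leq D^{3d}$ such events. Since $4D^{-4d}D^{3d} \leq 1$, the Local Lemma provides an outcome in which no $A_{u,v}$ occurs. For this outcome, $\phi$ is a $(D,D^{1+\epsilon},D^{1-\epsilon})$-map.
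\end{proof}

\section{Further remarks}

The embeddings of finite subgraphs enter the argument in just two places: in \eqref{eq:growth} and in Lemma~\ref{lemma:scale}\ref{item:small}. Everything concerning large scales depends on the volume bound alone.

In particular, the proof of Lemma~\ref{lemma:toast} applies to any Borel graph of polynomial growth, since such a graph satisfies \eqref{eq:growth} for some $d \geq 1$. The partitions $\mathcal{P}_k$ constructed there define an increasing sequence of finite Borel equivalence relations whose union is $\sim$. That lemma therefore also gives a short proof that Borel graphs of polynomial growth are hyperfinite, a result first obtained in \cite[Corollary 1.16]{BY1} and extended to certain superpolynomial growth rates in \cite{GMRS}.

\end{document}
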